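\documentclass[amsmath,amssymb,preprint,aps]{revtex4}

\begin{document}

\title{Largest fluctuations of a birth and death process with distributed delay}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a birth and death process whose creation step is subject to negative feedback and to a random delay. We prove that, in the limit of large system size and for any feedback strength, the fixed delay gives a larger variance than every other delay distribution with the same mean, provided this mean is below the Hopf threshold. We obtain the exact range of the Fano factor at given mean delay, and the sharp value of the mean below which fluctuations are sub-Poissonian for all distributions. No time-reversal assumption is used. A weaker criterion is shown to hold at any system size.
\end{abstract}
\maketitle

\section{Introduction}

Reactions among a small number of units are noisy \cite{VK}, and negative feedback is one of the simplest ways to keep this noise low. The correction, however, usually arrives late. In gene regulation a molecule becomes active only some time after its production has started \cite{lewis,barrio,bratsun}, and this time changes from one molecule to the next. Its mean is easier to estimate than its distribution, so it is useful to know what the mean alone implies about the fluctuations.

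The case of a fixed delay is well understood for linear Langevin equations \cite{kuchler,frank} and for discrete variables in large systems \cite{bratsun,galla}. Lafuerza and Toral \cite{LT11,LT13} combined van Kampen's expansion with an assumption of time-reversal invariance, and found that a long enough fixed delay makes the fluctuations under negative feedback super-Poissonian. For distributed delay they derived an integro-differential equation for the correlation function, which has no general closed solution. They observed for gamma, uniform and truncated Gaussian delays that widening the distribution lowers the variance \cite{LT11}. The linear-noise approximation for general delays was developed by Brett and Galla \cite{brett}, and limit theorems on finite time intervals were proved in \cite{schlicht,gupta}. These methods give the variance one distribution at a time. A random delay is also known to lower the variance in a gene-expression model without feedback \cite{jansen}. General constraints on noise, such as those of \cite{lestas,hilfinger,anderson}, address a different question, namely how small it can be made.

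The closest statement valid for all distributions concerns the deterministic equation. After a conjecture and partial results \cite{BBM,atay,kiss}, Bernard and Crauste \cite{BC} proved that a linear scalar negative feedback loop that is stable with a fixed delay is stable with any distributed delay of the same mean. This shows that the linear-noise variance is finite, but does not say how large it can be.

In this work we answer that question. The fixed-delay formula of \cite{kuchler,LT11,LT13} turns out to be the optimal upper bound on the variance for \emph{every} delay distribution with the same mean, and no other distribution attains it. The theorem of \cite{BC} follows, for this model, as a by-product. Section \ref{sec:model} introduces the process and recalls the fixed-delay solution. Section \ref{sec:main} states and proves the bound, first for weak feedback and then in general. Section \ref{sec:finite} deals with systems of finite size, and section \ref{sec:comments} contains some comments. Two appendices justify the large-size equations.

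\section{Delayed creation with feedback}\label{sec:model}

We study the process of section III of \cite{LT13},
\begin{equation}\label{process}
\emptyset\xrightarrow{\,C_\Omega(n)\,}\underset{\tau}{\Longrightarrow}X,\qquad X\xrightarrow{\ \gamma\ }\emptyset .
\end{equation}
A creation starts at rate $C_\Omega(n)=\Omega C(n/\Omega)$, where $n$ is the number of finished particles and $\Omega$ is the system size. It is completed a time $\tau$ later, and each particle then decays at rate $\gamma>0$. The delays are independent, with an arbitrary distribution $f$ on $[0,\infty)$ of finite mean $m$. Atoms are allowed. We write $\langle\cdot\rangle$ for steady-state averages, $\langle\cdot\rangle_\tau$ for averages over $f$, and
\begin{equation}
\hat F(t)=\mathrm{Prob}(\tau>t),\qquad \int_0^\infty \hat F(t)\,dt=m,\qquad w(s)=\langle e^{-s\tau}\rangle_\tau .
\end{equation}

\subsection{Large systems}

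Let $C$ be non-negative, bounded and continuous. Suppose that the macroscopic equation
\begin{equation}\label{macro}
\dot\phi(t)=-\gamma\phi(t)+\langle C(\phi(t-\tau))\rangle_\tau
\end{equation}
has a fixed point $\phi_*>0$ at which $C$ is differentiable. The feedback strength is $\alpha=-C'(\phi_*)$, and we take $\alpha>0$. We call $f$ \emph{stable} if
\begin{equation}
z(s)=s+\gamma+\alpha w(s)
\end{equation}
has no zero with $\mathrm{Re}\,s\ge0$. For stable $f$ we define
\begin{equation}\label{K}
K(t)=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,\frac{e^{i\omega t}}{|z(i\omega)|^2},\qquad
h(t)=\frac{K(t)}{K(0)},\qquad \mathcal F[f]=2\gamma K(0).
\end{equation}
This is the linear-noise approximation \cite{brett}, with $h$ the normalized correlation function and $\mathcal F[f]$ the Fano factor.

The approximation is exact as $\Omega\to\infty$ under the usual single-attractor hypothesis, which we take in the following form: the constant $\phi_*$ is the only bounded non-negative solution of (\ref{macro}) on the whole real line. In section \ref{app:limit} we prove that, under this hypothesis and for stable $f$,
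\begin{equation}\label{limit}
\frac{\langle n\rangle}{\Omega}\to\phi_*,\qquad
\frac{\langle n(t)n(0)\rangle-\langle n\rangle^2}{\langle n\rangle}\to\mathcal F[f]\,h(t).
\end{equation}
The hypothesis is needed only for (\ref{limit}). The bounds on $\mathcal F[f]$ derived below do not use it.

The function $h$ is even and continuous. Since it is the Fourier transform of a positive density, $|h(t)|<1$ for $t\ne0$. In section \ref{app:corr} we show that
\begin{align}
\dot h(t)&=-\gamma h(t)-\alpha Y(t),\qquad Y(t)\equiv\langle h(t-\tau)\rangle_\tau\qquad(t>0),\label{heq}\\
\mathcal F[f]&=\frac{\gamma}{\gamma+\alpha b},\qquad b\equiv\langle h(\tau)\rangle_\tau .\label{Fb}
\end{align}
These two equations were obtained in \cite{LT11} by assuming time-reversal invariance. Our derivation does not need that assumption.

\subsection{Fixed delay}\label{sec:fixed}

We recall the known solution for $\tau=m$ \cite{kuchler,LT11} in a convenient form. Let
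\begin{equation}
\lambda=\sqrt{\gamma^2-\alpha^2},\qquad \Theta=\frac{\tanh(\lambda m/2)}{\lambda}.
\end{equation}
For $\alpha=\gamma$ this means $\Theta=m/2$, and for $\alpha>\gamma$ it means $\Theta=\tan(|\lambda|m/2)/|\lambda|$. The Hopf threshold is
\begin{equation}
m_H=\infty\quad(\alpha\le\gamma),\qquad m_H=\frac{\arccos(-\gamma/\alpha)}{|\lambda|}\quad(\alpha>\gamma).
\end{equation}
For $0<m<m_H$ we have $\Theta>0$, $|\gamma-\alpha|\Theta<1$, and $\cosh\lambda u>0$ for $|u|\le m/2$.

On $[0,m]$, Eq.~(\ref{heq}) becomes
\begin{equation}\label{h0eq}
\dot h_0(t)=-\gamma h_0(t)-\alpha h_0(m-t),\qquad h_0(0)=1.
\end{equation}
It implies $\ddot h_0=\lambda^2h_0$ and $\dot h_0(m/2)=-(\gamma+\alpha)h_0(m/2)$. Its unique solution is therefore, with $u=t-m/2$,
\begin{equation}
h_0(t)=\frac{\cosh\lambda u-(\gamma+\alpha)\lambda^{-1}\sinh\lambda u}{[1+(\gamma+\alpha)\Theta]\cosh(\lambda m/2)} .
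\end{equation}
The derivative of the numerator is $-(\gamma+\alpha)\cosh\lambda u\,[1-(\gamma-\alpha)\lambda^{-1}\tanh\lambda u]$, which is negative for $|u|\le m/2$. Hence $h_0$ decreases strictly on $[0,m]$, from $1$ to
\begin{equation}\label{b0}
b_0\equiv h_0(m)=\frac{1-(\gamma+\alpha)\Theta}{1+(\gamma+\alpha)\Theta},
\qquad\text{with}\qquad \gamma+\alpha b_0=-\dot h_0(0)>0 .
\end{equation}
By (\ref{Fb}), the Fano factor for a fixed delay is
\begin{equation}\label{F0}
\mathcal F_0(m)=\frac{\gamma}{\gamma+\alpha b_0}=\frac{\gamma}{\gamma+\alpha}\;\frac{1+(\gamma+\alpha)\Theta}{1+(\gamma-\alpha)\Theta}.
\end{equation}
It increases with $m$, and for $\alpha>\gamma$ it diverges as $m\to m_H$.

\section{Distributed delay}\label{sec:main}

Our main result is the following.

\emph{Let $\alpha,\gamma>0$, and let $f$ be any delay distribution with mean $0<m<m_H$. Then $f$ is stable and}
\begin{equation}\label{main}
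\frac{\gamma}{\gamma+\alpha}<\mathcal F[f]\le\mathcal F_0(m).
\end{equation}
\emph{Equality holds only for the fixed delay $\tau=m$. Every value in this interval is attained by some distribution of mean $m$. If $m\ge m_H$, then $\mathcal F[f]$ is unbounded over the stable distributions of mean $m$.}

The lower bound follows at once from (\ref{Fb}) and $b<1$. The difficulty with the upper bound is that $h$ is not known. It depends on $f$, may oscillate, and need not be convex, so Jensen's inequality cannot be applied to $b=\langle h(\tau)\rangle_\tau$.

\subsection{Weak feedback}

For $\alpha<\gamma$ there is a short argument, which also gives a finer bound. Every $f$ is then stable, because $|z|\ge\gamma-\alpha$ in the right half-plane. The function $G(s)=[s+\gamma-\alpha w(s)]/z(s)$ is bounded and analytic there. Since $|w(i\omega)|\le1$,
\begin{equation}
\mathrm{Re}\,G(i\omega)=\frac{\omega^2+\gamma^2-\alpha^2|w(i\omega)|^2}{|z(i\omega)|^2}\ge\frac{\omega^2+\lambda^2}{|z(i\omega)|^2}.
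\end{equation}
Dividing by $\omega^2+\lambda^2$ and using Poisson's integral formula gives $K(0)\le G(\lambda)/2\lambda$, with equality for a fixed delay. As $G(\lambda)$ depends on $f$ only through $w(\lambda)$, this reads
\begin{equation}\label{weak}
\mathcal F[f]\le\frac{\gamma}{\lambda}\,\frac{\gamma+\lambda-\alpha w(\lambda)}{\gamma+\lambda+\alpha w(\lambda)}=\mathcal F_0(m_\lambda),
\qquad m_\lambda\equiv-\frac1\lambda\ln\langle e^{-\lambda\tau}\rangle_\tau .
\end{equation}
Jensen's inequality gives $m_\lambda\le m$, so (\ref{weak}) implies the upper bound in (\ref{main}).

For $\alpha>\gamma$ the weight $\omega^2+\lambda^2$ changes sign and this argument fails. This is the regime in which the delay can produce oscillations and arbitrarily large fluctuations.

\subsection{General case}\label{sec:general}

Now let $\alpha>0$ be arbitrary, and let $f$ be stable with mean $0<m<m_H$. By (\ref{Fb}) and (\ref{F0}) we must show that $b\ge b_0$. We first derive a constraint on $h$ in which the shape of $f$ enters only as a weight. We then combine it with an inequality that is an equality along $h_0$.

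Let $q$ be a bounded, even, continuous function, and let $Q(t)=\int_0^tq$, which is odd. If $\tau,\tau'$ are two independent delays, then
\begin{equation}
\int_0^\infty\hat F(t)\langle q(t-\tau)\rangle_\tau\,dt
=\Big\langle\int_0^{\tau'}q(t-\tau)\,dt\Big\rangle_{\tau,\tau'}
=\langle Q(\tau'-\tau)+Q(\tau)\rangle_{\tau,\tau'} .
\end{equation}
The term $Q(\tau'-\tau)$ averages to zero, as it changes sign when the two delays are exchanged. Thus
\begin{equation}\label{reflect}
\int_0^\infty\hat F(t)\langle q(t-\tau)\rangle_\tau\,dt=\int_0^\infty\hat F(t)q(t)\,dt .
\end{equation}
This is the classical fact that $\hat F(t)\,dt$ is invariant under the reflected random walk $t\to|t-\tau|$ \cite{feller,knight}. Take $q(t)=W(h(t))$ with $W$ convex. Jensen's inequality gives $W(Y(t))\le\langle W(h(t-\tau))\rangle_\tau$, and so
\begin{equation}\label{convex}
\int_0^\infty\hat F(t)\,\big[W(Y(t))-W(h(t))\big]\,dt\le0 .
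\end{equation}

Next we build three functions from the fixed-delay solution with the same mean $m$. Since $h_0$ is strictly decreasing, we can define $g$ on $(-\infty,1]$ by
\begin{equation}
g(h_0(t))=h_0(m-t)\quad(0\le t\le m),\qquad g(y)=1\quad(y\le b_0).
\end{equation}
This function is continuous, and it decreases strictly from $1$ to $b_0$ on $[b_0,1]$. We also set
\begin{equation}
U(y)=\int_y^1g(y')\,dy',\qquad
W(y)=\begin{cases}y^2/2,&y\ge b_0,\\ b_0y-b_0^2/2,&y<b_0.\end{cases}
\end{equation}
The function $W$ is convex. We need four properties.

(i) For $y\le1$, we have $U(y)-U(b_0)+y-b_0=\int_{b_0}^y(1-g)$. Hence
\begin{equation}\label{Uineq}
U(y)\ge U(b_0)+b_0-y,
\end{equation}
with equality only if $y\le b_0$.

(ii) For $p\ge b_0$, the tangent to $W$ at $p$ is the line $y\mapsto py-p^2/2$. Hence, for every real $y$,
\begin{equation}\label{Wineq}
py\le p^2/2+W(y).
\end{equation}
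If $p>b_0$, equality requires $y=p$.

(iii) Define
\begin{equation}
H(y)=\gamma\,y\,g(y)+\tfrac{\alpha}{2}\,g(y)^2+\alpha W(y).
\end{equation}
Put $y=h_0(t)$ and $p=h_0(m-t)$, so that $H(y)=\gamma yp+\alpha(p^2+y^2)/2$. By (\ref{h0eq}), $\dot y=-(\gamma y+\alpha p)$ and $\dot p=\gamma p+\alpha y$. Therefore
\begin{equation}
\frac{dH}{dt}=(\gamma p+\alpha y)\,\dot y+(\gamma y+\alpha p)\,\dot p=0,
\end{equation}
and $H$ equals a constant $H_0$ on $[b_0,1]$. For $y<b_0$ the definitions give $H(y)=H_0+(\gamma+\alpha b_0)(y-b_0)$, and $\gamma+\alpha b_0>0$ by (\ref{b0}). We conclude that
\begin{equation}\label{Hineq}
H(y)\le H_0\qquad\text{for all }y\le1,
\end{equation}
with equality only if $y\ge b_0$. This is the reason for continuing $W$ linearly below $b_0$.

(iv) With the same $y$ and $p$, we have $dU(y)/dt=-p\dot y=\gamma yp+\alpha p^2$. Since $U(1)=0$ and $\int_0^mp^2dt=\int_0^my^2dt$,
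\begin{equation}\label{Ub0}
U(b_0)=\int_0^m(\gamma yp+\alpha p^2)\,dt=\int_0^mH(y)\,dt=H_0\,m .
\end{equation}

We now evaluate $U$ along the correlation function of the distributed delay, which is possible because $h\le1$. Using in turn (\ref{heq}), (\ref{Wineq}) with $p=g(h)$, and (\ref{Hineq}),
\begin{align}
\frac{d}{dt}U(h)&=\gamma h\,g(h)+\alpha g(h)\,Y\nonumber\\
&\le H(h)+\alpha\,[W(Y)-W(h)]\nonumber\\
&\le H_0+\alpha\,[W(Y)-W(h)].\label{key}
\end{align}
Multiply by $\hat F(t)$ and integrate over $t>0$. All the terms are bounded and $\hat F$ is integrable. The left side becomes $\langle U(h(\tau))\rangle_\tau$, because $U(h(0))=0$. On the right side, the bracket gives a non-positive contribution by (\ref{convex}). With (\ref{Uineq}) and (\ref{Ub0}) we obtain
\begin{equation}\label{final}
U(b_0)+b_0-b\;\le\;\langle U(h(\tau))\rangle_\tau\;\le\;H_0\,m=U(b_0).
\end{equation}
Therefore $b\ge b_0$, which is the upper bound in (\ref{main}).

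Suppose now that $b=b_0$, so that each of the steps above is an equality. By (i), $h(\tau)\le b_0$ with probability one. Since the average of $h(\tau)$ is $b_0$, in fact $h(\tau)=b_0$ with probability one.

Moreover, $\hat F(t)>0$ for $t<m$, so by continuity both inequalities in (\ref{key}) are equalities on $0<t<m$. There (iii) gives $h\ge b_0$. Also, $h<1$ implies $g(h)>b_0$, so (ii) gives $Y=g(h)$. Thus $h$ satisfies $\dot h=-\gamma h-\alpha g(h)$ on this interval, the same autonomous equation as $h_0$. Its right side does not vanish on $[b_0,1]$, so separation of variables gives $h=h_0$ on $[0,m]$.

In particular $h(t)>b_0$ for $t<m$, and hence $\tau\ge m$ with probability one. As the mean is $m$, the delay is fixed.

\subsection{Stability and range of the fluctuations}

We assumed above that $f$ is stable. The bound itself shows that this is automatic when $m<m_H$. Multiply all delays by $\rho\in[0,1]$, which gives $z_\rho(s)=s+\gamma+\alpha w(\rho s)$. The case $\rho=0$ is stable. Zeros with $\mathrm{Re}\,s\ge0$ lie in the bounded region $|s+\gamma|\le\alpha$, so the unstable values of $\rho$ form a closed set.

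If this set is not empty, let $\rho_*>0$ be its minimum. By Hurwitz's theorem $z_{\rho_*}$ has no zero with $\mathrm{Re}\,s>0$, so it vanishes at some point $i\omega_*$. Then $|z_{\rho_*}(i\omega)|\le(1+\alpha m)|\omega-\omega_*|$, and $\int|z_{\rho_*}(i\omega)|^{-2}d\omega=\infty$. By Fatou's lemma the Fano factor diverges as $\rho\uparrow\rho_*$. But for $\rho<\rho_*$ it is at most $\mathcal F_0(\rho m)\le\mathcal F_0(m)<\infty$. This contradiction shows that $f$ is stable, which recovers the result of \cite{BC} by a different route.

To fill the interval (\ref{main}), take $\tau=m/p$ with probability $p\in(0,1]$, and $\tau=0$ otherwise. These distributions all have mean $m$ and are stable. Their Fano factor is continuous in $p$ by dominated convergence, and equals $\mathcal F_0(m)$ at $p=1$. Since $|z(s)-(s+\gamma+\alpha)|\le2\alpha p$ for $\mathrm{Re}\,s\ge0$, it tends to $\gamma/(\gamma+\alpha)$ as $p\to0$. Every intermediate value is therefore attained.

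Finally, let $m\ge m_H$ and choose any $m'<m_H$. Take $\tau=m'+(m-m')/p$ with probability $p$, and $\tau=m'$ otherwise. The mean is $m$, and in the right half-plane $z$ differs by at most $2\alpha p$ from its value for the fixed delay $m'$. For small $p$ the distribution is thus stable, and its Fano factor tends to $\mathcal F_0(m')$ as $p\to0$. This can be made arbitrarily large by letting $m'\to m_H$. The proof of the main result is complete.

\subsection{The Poissonian line}

By (\ref{b0}) and (\ref{F0}), $\mathcal F_0(m)=1$ when $(\gamma+\alpha)\Theta=1$. This happens at
\begin{equation}\label{mP}
m_P=\begin{cases}
\mathrm{arccosh}(\gamma/\alpha)\big/\sqrt{\gamma^2-\alpha^2},&\alpha<\gamma,\\
1/\gamma,&\alpha=\gamma,\\
\arccos(\gamma/\alpha)\big/\sqrt{\alpha^2-\gamma^2},&\alpha>\gamma,
\end{cases}
\end{equation}
which is the Poissonian line found in \cite{LT11,LT13} for a fixed delay. The bound (\ref{main}) shows that this line applies to all distributions. If the mean delay is below $m_P$, the fluctuations are sub-Poissonian whatever the shape of $f$. No larger threshold has this property, since the fixed delay crosses the Poisson level at $m_P$.

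As an example, take the feedback $C(\phi)=c/[1+(\epsilon\phi)^2]$ used in \cite{LT13}. It has $\alpha=2\gamma(\epsilon\phi_*)^2/[1+(\epsilon\phi_*)^2]<2\gamma$, and $m_P$ decreases with $\alpha$. Hence $\mathcal F[f]<1$ for all $c,\epsilon>0$ and all delay distributions with $\gamma m\le\pi/(3\sqrt3)\approx0.60$.

\section{Systems of finite size}\label{sec:finite}

A weaker criterion holds with no expansion in $\Omega$ and no hypothesis on the attractor. Suppose only that
\begin{equation}
0\le C_\Omega(n)-C_\Omega(n+1)\le L\qquad\text{for all }n .
\end{equation}
Given the past of $n$, particles appear at rate $\Lambda(t)=\langle C_\Omega(n(t-\tau))\rangle_\tau$. This is the content of the exact master equation of \cite{LT13}; see also section \ref{app:limit}. Stationarity of the first two moments gives
\begin{equation}
\langle\Lambda\rangle=\gamma\langle n\rangle,\qquad \langle(2n+1)\Lambda\rangle=\gamma\langle n(2n-1)\rangle .
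\end{equation}
Put $v(t)=-C_\Omega(n(t))$ and $R(t)=\mathrm{Cov}(n(t),v(0))$. The variance of $n$ is then
\begin{equation}\label{balance}
\sigma^2=\langle n\rangle-\gamma^{-1}\langle R(\tau)\rangle_\tau .
\end{equation}

For two independent copies of the system, the differences satisfy $(\Delta v)^2\le L\,\Delta n\,\Delta v$ and $\Delta n\,\Delta v\ge0$. Averaging gives $\mathrm{Var}\,v\le LR(0)$ and $R(0)\ge0$. For $t>0$, the Cauchy--Schwarz inequality then yields
\begin{equation}
\dot R(t)=-\gamma R(t)-\langle\mathrm{Cov}(v(t-\tau),v(0))\rangle_\tau\ge-\gamma R(t)-LR(0).
\end{equation}
Hence $\gamma R(t)\ge R(0)[(\gamma+L)e^{-\gamma t}-L]$. Inserting this in (\ref{balance}), we find
\begin{equation}\label{finite}
\sigma^2\le\langle n\rangle\qquad\text{whenever}\qquad\langle e^{-\gamma\tau}\rangle_\tau\ge\frac{L}{\gamma+L}.
\end{equation}

By Jensen's inequality, this covers every distribution with $m\le\gamma^{-1}\ln(1+\gamma/L)$. If we set $L=\alpha$, the ratio of this threshold to $m_P$ tends to $1$ for weak feedback and to $2/\pi$ for strong feedback. We do not claim that (\ref{finite}) is optimal.

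\section{Comments and conclusions}\label{sec:comments}

We have determined all the values that the Fano factor of the process (\ref{process}) can take in a large system when only the mean delay is known and lies below the Hopf threshold. Making the delay random, with its mean unchanged, always lowers the variance. This proves for all distributions the comparison with the fixed delay that was observed in \cite{LT11} for particular families. It also turns the stability theorem of \cite{BC} into a sharp quantitative bound.

The result can be read in the opposite direction. Since $\mathcal F_0$ is increasing, a measured Fano factor gives the lower bound $m\ge\mathcal F_0^{-1}(\mathcal F[f])$ on the mean delay, with no model for its distribution. Section \ref{sec:main} uses only the spectrum (\ref{K}). It therefore applies equally to the stationary variance of the Langevin equation $\dot x=-\gamma x-\alpha\langle x(t-\tau)\rangle_\tau+\xi$, with $\xi$ a white noise.

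The sharp bound is a statement about the limit $\Omega\to\infty$, and for finite systems we have only (\ref{finite}). We have compared each distribution with the fixed delay, and have not shown that the variance decreases monotonically with the width. Non-exponential lifetimes and correlated delays are not covered.

\section{Appendix: the limit of large size}\label{app:limit}

We prove (\ref{limit}). Write $C_{\max}=\sup C$ and $\|X\|^2=\langle X^2\rangle$.

We construct the steady state by Poisson thinning, as in \cite{bremaud}. Consider a Poisson process of points $(t',\tau,y,\ell)$ with intensity $dt'\,f(d\tau)\,dy\,\gamma e^{-\gamma\ell}d\ell$, where $t'\in\mathbb R$, $0\le y\le\Omega C_{\max}$ and $\ell>0$. Each point is a candidate creation that starts at $t'-\tau$. It is accepted if $y\le C_\Omega(n((t'-\tau)^-))$, and in that case the particle is present during $[t',t'+\ell)$. The shift $t'\to t'-\tau$ preserves the intensity, so this is the process (\ref{process}).

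The intervals $[t'-\tau,t'+\ell)$ leave any given time uncovered with probability $\exp[-\Omega C_{\max}(m+1/\gamma)]>0$. By ergodicity there are uncovered times arbitrarily far in the past. At such a time the system is empty, and from then on the acceptances can be decided one after another. This defines the steady state uniquely.

Points with $t'>t$ do not affect $n$ up to time $t$. The acceptance indicator is therefore predictable when the points are revealed in order of $t'$. Separating the sum that defines $n(t)$ into its compensator and a remainder gives the exact equation
\begin{equation}\label{exact}
n(t)=\Omega\psi(t)+\eta(t),\qquad
\psi(t)=\int_0^\infty e^{-\gamma u}\big\langle C\big(n(t-u-\tau)/\Omega\big)\big\rangle_\tau\,du .
\end{equation}
Here $\eta(t)$ is the compensated Poisson integral of the indicator that a point is accepted and satisfies $t'\le t<t'+\ell$. It has zero mean, so $\langle C_\Omega(n)\rangle=\gamma\langle n\rangle$. The isometry and the exponential supermartingale for such integrals give, for real $\theta$,
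\begin{equation}\label{eta}
\langle\eta(t)\eta(0)\rangle=\langle n\rangle e^{-\gamma|t|},\qquad
\langle e^{\theta\eta}\rangle\le\exp\big[\Omega C_{\max}\gamma^{-1}(e^\theta-1-\theta)\big].
\end{equation}
Taking $\theta=\pm\Omega^{-1/2}$ shows that $\langle\eta^4\rangle=O(\Omega^2)$.

We next bound the large excursions. Note that $0\le\psi\le C_{\max}/\gamma$ and $|\dot\psi|\le C_{\max}$. We claim that for each $\delta>0$ there is a $T$, independent of $\Omega$, such that
\begin{equation}\label{compact}
\int_{-T}^{T}\frac{|\eta(t)|}{\Omega}\,dt\le\frac1T\quad\Longrightarrow\quad|\psi(0)-\phi_*|\le\delta .
\end{equation}
Otherwise there would be a sequence of paths satisfying (\ref{exact}) and violating (\ref{compact}) with $T\to\infty$. Along a subsequence, $\psi$ converges locally uniformly by the Arzel\`a--Ascoli theorem, and $\eta/\Omega\to0$ almost everywhere. By dominated convergence in (\ref{exact}), the limit is a bounded non-negative solution of (\ref{macro}) on the whole line that differs from $\phi_*$ at $t=0$. This contradicts the single-attractor hypothesis.

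Let $x=n-\Omega\phi_*$. By (\ref{compact}), stationarity and Markov's inequality for fourth moments, $\mathrm{Prob}(|x|>2\delta\Omega)=O(\Omega^{-2})$. Since $|x|\le\Omega C_{\max}/\gamma+|\eta|$, it follows that, for each fixed $\delta$,
\begin{equation}\label{tail}
\big\langle x^2\,\mathbf 1_{|x|>2\delta\Omega}\big\rangle=O(1).
\end{equation}

We can now linearize. Write $C_\Omega(n)=\gamma\Omega\phi_*-\alpha x+\varepsilon$. Because $C$ is bounded and differentiable at $\phi_*$, we always have $|\varepsilon|\le\mathrm{const}\,|x|$. For $|x|\le2\delta\Omega$ we have $|\varepsilon|\le a(\delta)|x|$, where $a(\delta)\to0$ as $\delta\to0$. With (\ref{tail}),
\begin{equation}\label{eps}
\|\varepsilon\|\le a(\delta)\|x\|+O(1).
\end{equation}

Equation (\ref{exact}) now reads $x+\alpha\mathcal Lx=\eta+\mathcal L\varepsilon$, where $\mathcal L$ is the filter with transfer function $w(i\omega)/(i\omega+\gamma)$. The processes $x$, $\eta$ and $\varepsilon$ are jointly stationary with finite second moments. For stable $f$, $|z(i\omega)|$ is bounded away from zero, so the equation can be solved in the spectral representation. We get $x=x_0+x_1$, where $x_0$ is $\eta$ filtered by $(i\omega+\gamma)/z$ and $x_1$ is $\varepsilon$ filtered by $w/z$.

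By (\ref{eta}), the spectral density of $\eta$ is $2\gamma\langle n\rangle/(\omega^2+\gamma^2)$. Therefore
\begin{equation}
\langle x_0\rangle=0,\qquad\langle x_0(t)x_0(0)\rangle=2\gamma\langle n\rangle K(t),\qquad
\|x_1\|\le\frac{\|\varepsilon\|}{\inf_\omega|z(i\omega)|}.
\end{equation}
Since $\langle n\rangle\le\Omega C_{\max}/\gamma$, one sufficiently small $\delta$ in (\ref{eps}) gives $\|x\|=O(\Omega^{1/2})$. As $\delta$ is arbitrary, (\ref{eps}) then gives $\|x_1\|=o(\Omega^{1/2})$. Both limits in (\ref{limit}) follow, the second uniformly in $t$.

\section{Appendix: equation for the correlation function}\label{app:corr}

Let $f$ be stable. Since $|z(i\omega)|^2=z(i\omega)z(-i\omega)$, the definition (\ref{K}) gives, for $t>0$,
\begin{equation}
K(t)-K(0)+\int_0^t\big[\gamma K(u)+\alpha\langle K(u-\tau)\rangle_\tau\big]du
=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\frac{e^{i\omega t}-1}{i\omega\,z(-i\omega)} .
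\end{equation}
With $s=-i\omega$, the integrand on the right is $(1-e^{-st})/[s\,z(s)]$. It is analytic in the right half-plane, continuous up to the imaginary axis, and $O(|s|^{-2})$ at infinity. The integral therefore vanishes, and differentiation in $t$ gives (\ref{heq}).

The same argument shows that $1/z(s)-1/(s+\gamma)$ has zero integral along the imaginary axis. Hence
\begin{equation}
\gamma K(0)+\alpha\langle K(\tau)\rangle_\tau
=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\frac{\mathrm{Re}\,z(i\omega)}{|z(i\omega)|^2}
=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\mathrm{Re}\,\frac1{i\omega+\gamma}=\frac12 ,
\end{equation}
which is (\ref{Fb}).

\end{document}
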